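\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PZ}{P_Z}
\newcommand{\un}{\underline}
\newcommand{\HH}[1]{\mathbf{(H_{#1})}}
\newcommand{\Eg}{\mathbf{(E_\gamma)}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{A short proof of the Cohen--Panloup theorem on\\
stationary solutions of Gaussian driven SDEs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
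Cohen and Panloup showed that, for a mean-reverting SDE driven by a Gaussian
process with stationary increments, the empirical measures of the Euler scheme
accumulate at stationary solutions. We give a short proof of their theorem.
After the noise is replaced by its moving average, one pathwise energy
inequality controls the scheme uniformly in the step. A single compactness
argument then handles both the long-time limit and the small-step limit.
The Lipschitz and two-point assumptions on the drift are no longer needed.
\end{abstract}

\noindent\textit{AMS classification}: 60G10, 60G15, 60H35.

\section{Introduction}

The stationary regime of a randomly forced system is seldom known in closed
form, and a common way to reach it is to average along one long simulated
trajectory. This method is well understood for Markov processes (see
\cite{talay,LP}, and \cite{PP} for averages of whole paths). When the forcing
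has memory, the state of the system is not Markovian and other arguments are
required, such as those of Hairer \cite{hairer} for fractional Brownian motion.

This note is concerned with the equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t
\end{equation}
in $\R^d$, where $b$ is mean-reverting and $Z$ is a continuous Gaussian process
with stationary increments. Cohen and Panloup \cite[Theorem 1]{CP} proved that
the empirical measures of the Euler scheme with step $\gamma$ accumulate, in
long time, at stationary solutions of the discretized equation, and that these
accumulate in turn, as $\gamma\to0$, at stationary solutions of \eqref{sde}.

The hard point is a bound on the scheme that is uniform in $\gamma$. In
\cite{CP}, the variance of a discretized Ornstein--Uhlenbeck process is computed
and estimated from the covariance of $Z$. The bound is carried over to the
general drift by two comparison arguments, which use a two-point condition on
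$b$. Each of the two limits then has its own tightness and identification
proofs, and the second relies on Dudley's entropy bound. Later, Cohen, Panloup
and Tindel \cite{CPT} treated multiplicative fractional noise with Hurst index
$H>1/2$ under a one-point Lyapunov condition. They obtain the uniform bound from
a pathwise contraction over a fixed time interval, proved with discrete Young
estimates. Related results, including rates under stronger assumptions, can be
found in \cite{PTV,PP26}.

Our proof rests on two observations. First, if $X$ is the continuously
interpolated scheme, then
\[
U_t=X_t-Z_t+\int_t^{t+1}Z_s\,ds
\]
is piecewise $\cC^1$. The noise enters $U-X$ and $U'$ only through increments
over a bounded window, so differentiating $|U_t|^2$ gives the uniform bound at
once. Second, with this bound there is no reason to separate the two limits.
We treat together all sequences $(n_j,\gamma_j)$ of iteration numbers and steps
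such that $n_j\gamma_j\to+\infty$.

Several ingredients are borrowed. Subtracting a stationary process to remove
additive noise is a classical device \cite{CF}, and it is used in \cite{CP}
with an Ornstein--Uhlenbeck process. Adding a corrector to a Lyapunov function
is the idea of the perturbed Lyapunov function method \cite{kushner}. Moving
averages of the noise are familiar from stationary Wong--Zakai approximations
\cite{LW,VZ}, where the window shrinks; here it stays equal to $1$. The
interpolated scheme and the aim of a pathwise bound uniform in $\gamma$ are as
in \cite{CPT}. The identification of the limits is the Krylov--Bogoliubov
argument, in the form used in \cite{CP}. No result of these papers is used in
the proof.

Section \ref{framework} contains the assumptions and the theorem. Tightness is
proved in Section \ref{tightness}. The limits are identified in Section
\ref{identification}, which gives the first part of the theorem, and the second
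part is deduced in Section \ref{smallstep}. The Appendix checks the ergodicity
of the noise.

\section{Framework and main results}\label{framework}

We write $\cC=\cC(\R_+,\R^d)$, with the topology of uniform convergence on
compact sets, and $\D=\D(\R_+,\R^d)$, with the Skorokhod topology. Both spaces
are Polish. Recall that $y^j\to y$ in $\D$ if and only if there are increasing
homeomorphisms $\lambda_j$ of $\R_+$ such that $\lambda_j\to\mathrm{id}$ and
$y^j\circ\lambda_j\to y$ locally uniformly. In that case the $y^j$ are locally
uniformly bounded and converge to $y$ almost everywhere, and the convergence is
locally uniform if $y$ is continuous (see \cite[Chapter 3]{EK}). Weak
convergence is denoted by $\Rightarrow$, the image of a measure $\mu$ under a
map $f$ by $f_*\mu$, and $C$ is a constant that may vary from line to line.

For $z\in\cC$ and $t\ge0$, set $\theta_tz=z_{t+\cdot}-z_t$. Then
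$\theta_s\theta_t=\theta_{s+t}$, and $(t,z)\mapsto\theta_tz$ is continuous.
As in \cite{CP}, the noise $Z=(Z^1,\dots,Z^d)$ is a continuous centered Gaussian
process with $Z_0=0$ and stationary increments: its law $\PZ$ on $\cC$ is
invariant under every $\theta_t$. The drift $b:\R^d\to\R^d$ is continuous.
With $c_i(t)=\E[(Z^i_t)^2]$, the assumptions of \cite{CP} are the following.

\begin{itemize}
\item[$\HH1$] Each $c_i$ is continuous on $\R_+$ and $\cC^2$ on $(0,+\infty)$.
For some $a_i\in(0,2)$ and $b_i>0$, one has $|c_i''(t)|\le Ct^{-a_i}$ on $(0,1)$
and $|c_i''(t)|\le Ct^{-b_i}$ on $[1,+\infty)$.
\item[$\HH2$] For some $L,\alpha>0$ and $\beta\in\R$, and all $x\in\R^d$,
\[
|b(x)|\le L(1+|x|)\qquad\text{and}\qquad
\langle x,b(x)\rangle\le\beta-\alpha|x|^2.
\]
\item[$\HH3$] The function $b$ is Lipschitz and, for some $\alpha>0$ and
$\beta\ge0$, one has
$\langle b(x)-b(y),x-y\rangle\le\beta-\alpha|x-y|^2$ for all $x,y\in\R^d$.
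\end{itemize}

\begin{definition}
A continuous process $Y$ is a \emph{stationary solution} to \eqref{sde} if
$Y_{t+\cdot}$ has the law of $Y$ for every $t\ge0$, and
$(Y_t-Y_0-\int_0^tb(Y_s)\,ds)_{t\ge0}$ has the law of $Z$.
\end{definition}

For $\gamma>0$, put $\Delta_{k+1}=Z_{(k+1)\gamma}-Z_{k\gamma}$. The discretized
equation is
\[
Y_{(k+1)\gamma}-Y_{k\gamma}-\gamma b(Y_{k\gamma})=\Delta_{k+1},\qquad
Y_t=Y_{k\gamma}\ \text{ for }t\in[k\gamma,(k+1)\gamma),\qquad k\ge0.
\tag*{$\Eg$}
\]

\begin{definition}
A process $Y$ that is constant on each interval $[k\gamma,(k+1)\gamma)$ is a
\emph{discretely stationary solution} to $\Eg$ if $Y_{\gamma+\cdot}$ has the law
of $Y$, and $(Y_{(k+1)\gamma}-Y_{k\gamma}-\gamma b(Y_{k\gamma}))_{k\ge0}$ has
the law of $(\Delta_{k+1})_{k\ge0}$.
\end{definition}

Fix $x\in\R^d$. The Euler scheme $\bar X^\gamma$ is the solution to $\Eg$
starting from $x$. Its empirical measures on $\D$ are
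\[
\cP^{(n,\gamma)}(\omega)=\frac1n\sum_{k=0}^{n-1}
\delta_{\bar X^\gamma_{k\gamma+\cdot}(\omega)},\qquad n\ge1,
\]
and $\cU^{\infty,\gamma}(\omega)$ is the set of their weak limits along
subsequences $n\to+\infty$.

\begin{theorem}\label{main}
Assume $\HH1$ and $\HH2$, and set $\gamma_0=\min\{1,\alpha/(8L^2)\}$.
\begin{enumerate}
\item For every $\gamma\in(0,\gamma_0]$, almost surely,
$(\cP^{(n,\gamma)}(\omega))_{n\ge1}$ is tight on $\D$ and each of its weak
limits is the law of a discretely stationary solution to $\Eg$.
\item Almost surely, the following holds. The set
$\bigcup_{0<\gamma\le\gamma_0}\cU^{\infty,\gamma}(\omega)$ is a relatively
compact set of laws on $\D$. If $\gamma_j\to0$ and
$\mu_j\in\cU^{\infty,\gamma_j}(\omega)$, then $(\mu_j)$ is also relatively
compact for the weak convergence associated with the topology of uniform
convergence on compact sets, and each of its weak limits is the law of a
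stationary solution to \eqref{sde}.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CP}, the second part is stated under $\HH3$. This assumption implies
$\HH2$: a Lipschitz function has at most linear growth, and taking $y=0$ gives
$\langle x,b(x)\rangle\le\beta+|b(0)|^2/(2\alpha)-\alpha|x|^2/2$. Hence Theorem
\ref{main} contains \cite[Theorem 1]{CP}. Note that the second part involves
uncountably many steps; we prove it outside one null set that does not depend
on them.
\end{remark}

\begin{remark}
Weak convergence for the uniform topology means convergence of the integrals of
all bounded measurable functionals on $\D$ that are continuous for locally
uniform convergence. The compactness for this topology asserted in \cite{CP} is
compactness along sequences $\gamma_j\to0$, as above; this is what the
$C$-tightness criterion checked there expresses. It cannot hold in general when
$\gamma_j$ decreases strictly to some $\gamma>0$. The paths of step $\gamma_j$
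are then constant on $[0,\gamma]$, and so are their uniform limits. However,
for $b(x)=-x$ and Brownian noise, the Skorokhod limit of the stationary schemes
jumps at time $\gamma$. See also Remark \ref{last}.
\end{remark}

\section{Tightness of the empirical measures}\label{tightness}

From now on $\HH1$ and $\HH2$ are in force. We work with continuous paths and
return to step functions at the end. Put
$\un t_\gamma=\gamma\lfloor t/\gamma\rfloor$ for $\gamma>0$, and $\un t_0=t$.
For $\gamma\ge0$, define $\pi_\gamma:\cC\to\D$ and $\Phi_\gamma:\cC\to\cC$ by
\[
(\pi_\gamma y)_t=y_{\un t_\gamma},\qquad
\Phi_\gamma(y)_t=y_t-y_0-\int_0^tb\big((\pi_\gamma y)_s\big)\,ds .
\]
For $\gamma>0$, the interpolated scheme is
$X^\gamma_t=x+\int_0^tb(\bar X^\gamma_s)\,ds+Z_t$. It satisfies
$\pi_\gamma X^\gamma=\bar X^\gamma$ and $\Phi_\gamma(X^\gamma)=Z$. Omitting
$\omega$ from the notation, we introduce the empirical measures on $\cC$ of this
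scheme and of the noise:
\[
\cQ^{(n,\gamma)}=\frac1n\sum_{k=0}^{n-1}\delta_{X^\gamma_{k\gamma+\cdot}},
\qquad
\cR^{(n,\gamma)}=\frac1n\sum_{k=0}^{n-1}\delta_{\theta_{k\gamma}Z}.
\]
Since the grid $\gamma\N$ is mapped into itself by the shifts $k\gamma$,
\begin{equation}\label{images}
\cP^{(n,\gamma)}=(\pi_\gamma)_*\cQ^{(n,\gamma)}
\qquad\text{and}\qquad
\cR^{(n,\gamma)}=(\Phi_\gamma)_*\cQ^{(n,\gamma)}.
\end{equation}
A sequence $(n_j,\gamma_j)$ is called \emph{admissible} if
$\gamma_j\in(0,\gamma_0]$ and $n_j\gamma_j\to+\infty$. The goal of this section
is the tightness of $\cQ^{(n_j,\gamma_j)}$ along every admissible sequence.
Lemma \ref{energy} controls the initial value and Lemma \ref{noise} controls the
noise. Both involve the oscillation
\[
M_t=\max\big\{|Z_u-Z_v| : u,v\in[(t-1)^+,\,t+1]\big\}.
\]

\begin{lemma}\label{energy}
There is a constant $C$, depending only on $L,\alpha,\beta$, such that for all
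$\omega$, all $\gamma\in(0,\gamma_0]$ and all $n\ge1$,
\[
\frac\alpha n\sum_{k=0}^{n-1}|X^\gamma_{k\gamma}|^2\le
\frac{(|x|+M_0)^2}{n\gamma}+\frac C{n\gamma}\int_0^{n\gamma}(1+M_t^2)\,dt .
\]
\end{lemma}

\begin{proof}
Write $\un t=\un t_\gamma$ and $\xi=\bar X^\gamma_t$. The function
$U_t=X^\gamma_t-Z_t+\int_t^{t+1}Z_s\,ds$ is continuous and piecewise $\cC^1$.
For $t$ outside the grid,
\[
U_t=\xi+(t-\un t)\,b(\xi)+\int_t^{t+1}(Z_s-Z_{\un t})\,ds,
\qquad
U_t'=b(\xi)+(Z_{t+1}-Z_t).
\]
As $\gamma\le1$, the last term of each expression has norm at most $M_t$.
Expanding the scalar product and using $\HH2$, we get
\[
\langle U_t,U_t'\rangle\le\beta-\alpha|\xi|^2+\gamma|b(\xi)|^2
+M_t\big(|\xi|+2|b(\xi)|\big)+M_t^2 .
\]
By the choice of $\gamma_0$, we have
$\gamma|b(\xi)|^2\le\frac\alpha4(1+|\xi|^2)$. By Young's inequality, we have
$M_t(|\xi|+2|b(\xi)|)\le\frac\alpha4|\xi|^2+C(1+M_t^2)$. Hence
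\[
\frac{d}{dt}|U_t|^2\le-\alpha|\bar X^\gamma_t|^2+C(1+M_t^2).
\]
Integrate over $[0,n\gamma]$, use $|U_{n\gamma}|^2\ge0$ and $|U_0|\le|x|+M_0$,
and divide by $n\gamma$.
\end{proof}

\begin{lemma}\label{noise}
(i) For every $\gamma>0$, almost surely, $\cR^{(n,\gamma)}\Rightarrow\PZ$ as
$n\to+\infty$.

\noindent(ii) There is an event $\Omega_0$ of probability one on which
$\frac1T\int_0^TM_t^2\,dt$ has a finite limit as $T\to+\infty$ and, for every
admissible sequence, $(\cR^{(n_j,\gamma_j)})_j$ is tight, with limit $\PZ$ if
$\gamma_j\to0$.
\end{lemma}

\begin{proof}
Each map $\theta_\gamma$, and therefore the semiflow $(\theta_t)$, is ergodic
for $\PZ$ (see the Appendix). Birkhoff's theorem, applied to a countable
convergence-determining family of bounded continuous functions on $\cC$, gives
(i). Its continuous-time version gives, almost surely,
\[
\frac1T\int_0^T\delta_{\theta_tZ}\,dt\Rightarrow\PZ
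\qquad\text{and}\qquad
\frac1T\int_0^TM_t^2\,dt\to\E[M_1^2]<+\infty .
\]
For the second limit, note that $M_{t+1}$ is the oscillation of $\theta_tZ$ on
$[0,2]$, and that the supremum norm of a continuous Gaussian process on a compact
interval has moments of all orders (Fernique's theorem, see
\cite[Corollary 3.2]{LT}). Let $\Omega_0$ be the event on which both limits
hold.

Fix $\omega\in\Omega_0$ and an admissible sequence. On an auxiliary probability
space, let $\tau_j$ be uniform on $[0,n_j\gamma_j)$. The first limit says that
the law of $\zeta_j=\theta_{\tau_j}Z(\omega)$ converges to $\PZ$. Let
$s_j\in(0,\gamma_j]$ be the time from $\tau_j$ to the next point of
$\gamma_j\N$. Then $\tau_j+s_j$ is uniform on
$\{\gamma_j,\dots,n_j\gamma_j\}$, so the law of $\theta_{s_j}\zeta_j$ differs
from $\cR^{(n_j,\gamma_j)}$ by at most $1/n_j\to0$ on every Borel set. It is
therefore enough to prove the two claims for $\theta_{s_j}\zeta_j$. The pairs
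$(s_j,\zeta_j)$ are tight in $[0,1]\times\cC$, and they converge in law to
$(0,Z)$ if $\gamma_j\to0$. Both claims now follow from the continuity of
$(s,z)\mapsto\theta_sz$.
\end{proof}

\begin{prop}\label{tight}
On $\Omega_0$, for every admissible sequence, $(\cQ^{(n_j,\gamma_j)})_j$ is tight
on $\cC$.
\end{prop}

\begin{proof}
Let $\varepsilon>0$. By Lemmas \ref{energy} and \ref{noise}, the second moment
of $y_0$ under $\cQ^{(n_j,\gamma_j)}(dy)$ is bounded in $j$. By \eqref{images}
and Lemma \ref{noise}, the laws of $\Phi_{\gamma_j}(y)$ are tight. Hence there
are $r>0$ and a compact set $K\subset\cC$ such that
\[
A=\{y\in\cC : |y_0|\le r,\ \Phi_\gamma(y)\in K
\text{ for some }\gamma\in(0,\gamma_0]\}
\]
has mass at least $1-\varepsilon$ under every $\cQ^{(n_j,\gamma_j)}$. Write
$y^*_t=\sup_{s\le t}|y_s|$. For $y\in A$ and $t\le T$,
\[
y^*_t\le r+\sup_{z\in K}z^*_T+L\int_0^t(1+y^*_s)\,ds .
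\]
By Gronwall's lemma, $A$ is uniformly bounded on $[0,T]$. So, on $[0,T]$, each
$y\in A$ is the sum of an element of $K$ and of a function whose Lipschitz
constant is bounded independently of $y$. By the Arzel\`a--Ascoli theorem, $A$
is relatively compact in $\cC$.
\end{proof}

\section{Identification of the weak limits}\label{identification}

The next proposition is deterministic. It covers fixed and vanishing steps
together.

\begin{prop}\label{ident}
Let $(n_j,\gamma_j)$ be admissible, with $\gamma_j\to\gamma\in[0,\gamma_0]$ and
$\cQ^{(n_j,\gamma_j)}\Rightarrow\cQ$. Then:
\begin{itemize}
\item[(a)] $\cP^{(n_j,\gamma_j)}\Rightarrow(\pi_\gamma)_*\cQ$ on $\D$, and
$\cR^{(n_j,\gamma_j)}\Rightarrow(\Phi_\gamma)_*\cQ$ on $\cC$;
\item[(b)] $\cQ$ is invariant under the shift $y\mapsto y_{t+\cdot}$ for
$t=\gamma$, and for every $t\ge0$ if $\gamma=0$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\cQ_j=\cQ^{(n_j,\gamma_j)}$. If $u_j\to u$ in $\R_+$, then
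$\delta_{u_j}\otimes\cQ_j\Rightarrow\delta_u\otimes\cQ$. Thus, for every
continuous map $f$ from $\R_+\times\cC$ to a metric space,
\begin{equation}\label{cm}
f(u_j,\cdot)_*\cQ_j\Rightarrow f(u,\cdot)_*\cQ .
\end{equation}

(a) By \eqref{images} and \eqref{cm}, it suffices to show that $\pi_uy$ and
$\Phi_u(y)$ are continuous in $(u,y)$. Let $u_j\to u$, and let $y^j\to y$ in
$\cC$. If $u=0$, then $\pi_{u_j}y^j\to y$ locally uniformly. If $u>0$, then
\[
(\pi_{u_j}y^j)_{tu_j/u}=y^j_{u_j\lfloor t/u\rfloor}\longrightarrow(\pi_uy)_t
\]
locally uniformly in $t$. In both cases $\pi_{u_j}y^j\to\pi_uy$ in $\D$.
Dominated convergence then gives $\Phi_{u_j}(y^j)\to\Phi_u(y)$ in $\cC$.

(b) Take $l_j=1$ if $\gamma>0$, and $l_j=\lfloor t/\gamma_j\rfloor$ if
$\gamma=0$. In both cases $l_j\gamma_j\to t$, and $l_j/n_j\to0$ because
$n_j\gamma_j\to+\infty$. The shift by $l_j\gamma_j$ replaces at most $l_j$ of
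the $n_j$ terms in the sum defining $\cQ_j$, so the shifted measures still
converge to $\cQ$. By \eqref{cm} with $f(u,y)=y_{u+\cdot}$, they also converge
to the image of $\cQ$ under the shift by $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1]
Fix $\gamma\in(0,\gamma_0]$, and fix $\omega\in\Omega_0$ for which Lemma
\ref{noise}(i) holds. By Proposition \ref{tight}, every sequence of integers
tending to infinity has a subsequence along which $\cQ^{(n,\gamma)}$ converges
to some $\cQ$. Along this subsequence, Proposition \ref{ident}(a) gives
$\cP^{(n,\gamma)}\Rightarrow(\pi_\gamma)_*\cQ$ and $(\Phi_\gamma)_*\cQ=\PZ$.
Thus $(\cP^{(n,\gamma)})_n$ is relatively compact, hence tight by Prokhorov's
theorem, and all its weak limits have this form.

Let $Y$ have law $\cQ$, and put $\bar Y=\pi_\gamma Y$. By Proposition
\ref{ident}(b), $\bar Y_{\gamma+\cdot}=\pi_\gamma(Y_{\gamma+\cdot})$ has the law
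of $\bar Y$. Moreover, the variables
$\bar Y_{(k+1)\gamma}-\bar Y_{k\gamma}-\gamma b(\bar Y_{k\gamma})$ are the
increments along the grid of $\Phi_\gamma(Y)$, which has the law of $Z$. So
$\bar Y$ is a discretely stationary solution to $\Eg$.
\end{proof}

\section{Convergence when $\gamma\to0$}\label{smallstep}

No new estimate is needed here, since an iterated limit is also a limit along
an admissible sequence.

\begin{proof}[Proof of Theorem \ref{main}.2]
Fix $\omega\in\Omega_0$, and let $\rho$ metrize weak convergence of laws on
$\D$. Take any $\gamma_j\in(0,\gamma_0]$ and
$\mu_j\in\cU^{\infty,\gamma_j}(\omega)$. Choose $n_j\ge j/\gamma_j$ such that
\[
\rho\big(\cP^{(n_j,\gamma_j)},\mu_j\big)\le1/j .
\]
The sequence $(n_j,\gamma_j)$ is admissible. By Proposition \ref{tight}, along a
subsequence we have $\gamma_j\to\gamma\in[0,\gamma_0]$ and
$\cQ^{(n_j,\gamma_j)}\Rightarrow\cQ$. By Proposition \ref{ident}(a),
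$\mu_j\Rightarrow(\pi_\gamma)_*\cQ$ along this subsequence. This proves that the
union is relatively compact.

Suppose now that $\gamma_j\to0$. Since $\pi_0$ is the inclusion of $\cC$ in
$\D$, the limit is $\cQ$ itself. It is invariant under all shifts by Proposition
\ref{ident}(b), and $(\Phi_0)_*\cQ=\PZ$ by Proposition \ref{ident}(a) and Lemma
\ref{noise}(ii). So $\cQ$ is the law of a stationary solution to \eqref{sde}.
Finally, let $F$ be a bounded measurable functional on $\D$ that is continuous
for locally uniform convergence. It is Skorokhod continuous at every point of
$\cC$, and $\cQ(\cC)=1$. By the continuous mapping theorem,
$\int F\,d\mu_j\to\int F\,d\cQ$ along the subsequence. The argument applies to
every subsequence of $(\mu_j)$, which completes the proof.
\end{proof}

\begin{remark}\label{last}
The proof gives three further facts.
\begin{itemize}
\item[(i)] With $\cQ^{(n,\gamma)}$ in place of $\cP^{(n,\gamma)}$, the same
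choice of $n_j$ applies. Hence, for the interpolated scheme, the weak limits for
all $\gamma\in(0,\gamma_0]$ form a relatively compact set of laws on $\cC$.
\item[(ii)] The two limits may be taken simultaneously. On $\Omega_0$, whenever
$\gamma_j\to0$ and $n_j\gamma_j\to+\infty$, the measures $\cP^{(n_j,\gamma_j)}$
are tight and their weak limits are laws of stationary solutions to \eqref{sde}.
\item[(iii)] The Gaussian assumption and $\HH1$ serve only to ensure that each
$\theta_\gamma$ is ergodic and that $\E[\sup_{t\le2}|Z_t|^2]<+\infty$. Theorem
\ref{main} holds for any continuous noise with $Z_0=0$ and stationary increments
that has these two properties.
\end{itemize}
\end{remark}

\section{Appendix}

A stationary Gaussian process whose correlations vanish at infinity is mixing
(see \cite[Chapter 14]{CFS}). We recall the classical argument, because $\HH1$
says nothing explicit about the correlations between different coordinates.

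\begin{prop}
Under $\HH1$, the semiflow $(\theta_t)$ is mixing for $\PZ$. In particular,
$\theta_\gamma$ is ergodic for every $\gamma>0$.
\end{prop}

\begin{proof}
Take $Z$ to be the canonical process on $(\cC,\PZ)$. Fix a coordinate $m$ and
$r\ge0$, and put $\eta_t=Z^m_{t+r}-Z^m_t$. For $a\ge0$ and $t>a$,
\begin{align*}
2\,\E[Z^m_a\eta_t]&=c_m(t+r)-c_m(t)-c_m(t+r-a)+c_m(t-a)\\
&=\int_0^a\!\!\int_0^rc_m''(t+v-u)\,dv\,du,
\end{align*}
which tends to $0$ as $t\to+\infty$. The variables $\eta_t$ are bounded in $L^2$
and lie in the closed span of the $Z^m_a$, $a\ge0$. Therefore $\eta_t\to0$
weakly in $L^2(\PZ)$. By linearity, $\E[\xi\,(\eta\circ\theta_t)]\to0$ for all
finite real linear combinations $\xi,\eta$ of the variables $Z^m_a$,
$1\le m\le d$, $a\ge0$. Since these variables are jointly Gaussian,
\[
\E\big[e^{\mathrm i\xi}\,e^{\mathrm i\eta\circ\theta_t}\big]
=\E[e^{\mathrm i\xi}]\,\E[e^{\mathrm i\eta}]\,
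e^{-\E[\xi\,(\eta\circ\theta_t)]}
\longrightarrow\E[e^{\mathrm i\xi}]\,\E[e^{\mathrm i\eta}].
\]
These exponentials span a dense subspace of $L^2(\PZ)$, and composition with
$\theta_t$ is an isometry. Hence $\E[F\,(G\circ\theta_t)]\to\E[F]\,\E[G]$ for all
$F,G\in L^2(\PZ)$. If $F=G$ is the indicator of a $\theta_\gamma$-invariant set,
taking $t=n\gamma$ shows that this set has probability $0$ or $1$.
\end{proof}

\end{document}
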